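\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\proof{\noindent{\it Proof.}\ }
\def\QED{\hfill QED\medskip}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cH{{\mathcal H}}
\def\cA{{\mathcal A}}
\def\B{{\mathbf B}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\l{\lambda}
\def\eps{\varepsilon}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\pol}{pol}

\title{\bf Macdonald polynomials at $q=t^\alpha$,\\
Jordan blocks and Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When $q^at^b=1$, Macdonald polynomials may have poles and the Macdonald
operators need not be diagonalizable. For every reduced root system, and
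$q$ not a root of unity, we identify each generalized eigenspace with the
cohomology of a Hessenberg variety. We deduce a closed formula for the size
of the largest Jordan block, and a geometric formula for the order of every
pole.
\end{abstract}

The $q$-discriminant is a Macdonald polynomial in which one parameter is a
power of the other \cite{BL}. At the end of \cite{La}, Lascoux proposes a
general study of the specializations $q=t^\alpha$, for symmetric as well as
non-symmetric polynomials. The difficulty is that, when $q^at^b=1$ with
$a,b>0$, different polynomials can have the same eigenvalues. We call such
a set of polynomials a \emph{block}. The specialized operators then have a
generalized eigenspace for each block, and the polynomials themselves may
cease to exist.

In type $A$, Feigin, Jimbo, Miwa and Mukhin \cite{FJMM} and Kasatani
\cite{Ka} have treated the admissible indices, for which there are neither
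poles nor Jordan blocks. Jordan blocks of size $2$ appear in \cite{KMSV},
and poles are studied in \cite{Du,CGL}. For all root systems, Cherednik
\cite{Ch2} constructs generalized eigenvectors by means of intertwiners.

We treat every block, for every reduced root system with a single parameter
$t$. Let $\nu(M)$ be the order of vanishing, at $q^at^b=1$, of the principal
evaluation of a Macdonald polynomial $M$. This integer is read from a
product formula. Theorem \ref{th:Jordan} states that the largest Jordan
block on the generalized eigenspace of a block $\B$ has size exactly
$$ 1+\max_{M\in\B}\nu(M)-\min_{M\in\B}\nu(M)\, .$$
It also gives the whole Jordan form when $b$ divides no degree of the Weyl
group. Theorem \ref{th:Pole} expresses the order of the pole of any $M$ in
terms of equivariant multiplicities. This order is at most
$\max_\B\nu-\nu(M)$. Equality holds when $b=1$, when $b$ divides at most one
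degree, and in types $B,C,D$ when $b$ is odd. It fails in type $D_4$ for
$b=2$.

Both results come from Theorem \ref{th:Iso}, which identifies the polynomials
of a block with the equivariant cohomology of a projective variety. The idea
of realizing Hecke algebra modules on fixed loci of Springer fibres is due
to Kazhdan and Lusztig \cite{KL} and to Ginzburg. Vasserot \cite{Va} extended
it to double affine Hecke algebras; see also \cite{VV,OY}. Our varieties are
of the kind considered there and in \cite{GKM}, for a regular nilpotent
element. What we need, and prove directly, is an isomorphism over the
deformation of the parameter $t$, under which each Macdonald polynomial
becomes an explicit class supported at one point.

Section 1 recalls the properties of Macdonald polynomials that we use, and
section 2 introduces the varieties. The isomorphism is proved in section 3,
and applied in sections 4 and 5.

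\section{Macdonald polynomials}

\subsection{Conventions}

Let $G$ be a simply connected simple complex group, with Lie algebra $\g$,
maximal torus $T$, roots $\Phi$, simple roots $\alpha_1,\dots,\alpha_n$,
highest root $\theta$ and Weyl group $W$. Let $Q\subset\Lambda$ be the coroot
and coweight lattices. Define $\rho\in\Lambda$ by $\alpha_i(\rho)=1$ for
$1\le i\le n$, and put $\hgt\alpha=\alpha(\rho)$. Together with
$\alpha_0=1-\theta$, the simple roots define affine reflections
$s_0,\dots,s_n$ of $\Lambda\otimes\mathbb R$.

Fix a point $o$ of the fundamental alcove
$\{\alpha_0>0,\dots,\alpha_n>0\}$. For $\l\in\Lambda$, let $w_\l\in W$ be the
element such that $w_\l^{-1}(o-\l)$ is dominant, and put
$$ \xi_\l=w_\l^{-1}(o-\l)\, ,\qquad \l^*=-w_\l^{-1}\l\, ,\qquad
 \bar\l^{\,\omega+j}=q^{\omega(\l)+j}\,t^{-\omega(w_\l\rho)}\, ,$$
where $\omega$ is a character of $T$ and $j\in\Z$. The necessary fractional
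powers of $q,t$ are fixed once and for all.

The Macdonald polynomials $E_\l$ and $P_\l$ of the root system $\Phi^\vee$
are combinations of monomials $x^\mu$, $\mu\in\l+Q$. The symmetric
polynomial $P_\l$ depends only on the orbit $W\l$. We use the following
properties, for which see \cite{Ch1}, \cite[Ch.~4, 5, case (1.4.1)]{Ma} and
\cite{St}. All the operators below have matrix entries, in the basis of
monomials, which are Laurent polynomials in these powers of $q$ and $t$.

\medskip\noindent{\it Eigenvalues.}
One has $E_\l=x^\l+\text{lower terms}$, for an order in which each element
has finitely many predecessors. The $P_\l$ are similarly unitriangular in the
orbit sums. The commuting Cherednik operators satisfy
$Y^\omega E_\l=\bar\l^{\,\omega}E_\l$. The Macdonald operators are the
$W$-invariant polynomials $f(Y)$, and $f(Y)P_\l=f(\bar\l)P_\l$. If $\l$ is
zero or dominant minuscule, then $E_\l=x^\l$.

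\medskip\noindent{\it Evaluation.}
We call $\xi_\l$ the \emph{position} of $E_\l$, and $\l^*$ the position of
$P_\l$. Up to a power of $t$, the principal evaluation of a Macdonald
polynomial $M$ of position $\xi$ is
\begin{equation}\label{Eval}
 \ev M=\prod_{\alpha>0}\ \prod_{j<\alpha(\xi)}
 \frac{1-q^jt^{\hgt\alpha+1}}{1-q^jt^{\hgt\alpha}}\, ,
\end{equation}
the integer $j$ starting from $1$ for $E_\l$, and from $0$ for $P_\l$. Put
$\widetilde M=M/\ev M$.

\medskip\noindent{\it Hecke operators.}
There are operators $T_0,\dots,T_n$, generating an algebra which contains the
multiplications by the $x^\mu$, $\mu\in Q$, such that
\begin{equation}\label{Hecke}
 T_i\widetilde E_\l=\frac{t-1}{1-r_\l}\,\widetilde E_\l
  +\frac{1-tr_\l}{1-r_\l}\,\widetilde E_{s_i\l}\, ,
 \qquad r_\l=\bar\l^{\,\alpha_i}\, .
\end{equation}

\noindent{\it Symmetrization.}
Let $W(t)=\sum_{w\in W}t^{\ell(w)}$. Then
\begin{equation}\label{Sym}
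 W(t)\,\widetilde P_\l=\sum_{w\in W}T_w\widetilde E_\l
 =\sum_{\mu\in W\l}\ \prod_{\alpha>0}
   \frac{t-\bar\mu^{\,\alpha}}{1-\bar\mu^{\,\alpha}}\ \widetilde E_\mu\, .
\end{equation}

\subsection{Blocks}

Fix nonzero complex numbers $q$ and $t_0$, with $q$ not a root of unity. Put
$$ t=t_0\exp(\eps)\, ,\qquad \cO=\C[[\eps]]\, .$$
The Macdonald polynomials have coefficients in $\C((\eps))$, and we study
them at $\eps=0$.

The group of pairs $(i,j)\in\Z^2$ such that $q^it_0^j=1$ has rank at most
$1$. If it is zero, eigenvalues do not collide. Otherwise let $(a,b)$ be its
generator with $b>0$. For $\l-\mu\in Q$, the polynomials $E_\l,E_\mu$ have
the same eigenvalues at $\eps=0$ if and only if
\begin{equation}\label{Block}
 \mu=\l-a\eta\, ,\qquad w_\mu\rho=w_\l\rho+b\eta
 \qquad\text{for some }\eta\in Q\, .
\end{equation}
Since $w_\l\rho$ minimizes the scalar product with $\l$ on the orbit $W\rho$,
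one has $(\l-\mu,\,w_\mu\rho-w_\l\rho)\ge0$. Hence $\l\ne\mu$ forces $a>0$.
We assume $a>0$ from now on, so that $t_0$ is not a root of unity, and we put
$c=a/b$.

A \emph{block} $\B$ is a maximal set of polynomials $E_\l$, with $\l$ in one
class modulo $Q$, having the same eigenvalues at $\eps=0$. \emph{Symmetric
blocks} are defined in the same way with the $P_\l$. Unless the contrary is
said, statements about blocks apply to both kinds. We write $\cA$ for the
algebra generated by the Cherednik operators in the first case, and for the
algebra of Macdonald operators in the second.

Let $L_\B$ be the set of polynomials with coefficients in $\cO$ which belong
to the span of $\B$. By the Chinese remainder theorem, applied in $\cA$ to
finitely many blocks at a time, the projection onto the span of $\B$
preserves polynomials with coefficients in $\cO$. Therefore
$L_\B/\eps L_\B$ is the \emph{generalized eigenspace} of $\B$ for the
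operators specialized at $t=t_0$.

According to (\ref{Eval}), the order $\nu(M)$ of $\ev M$ at $\eps=0$ is
equal to
\begin{multline}\label{Nu}
 \nu(\xi)=\sum_{s\ge1}\Bigl(
  \#\{\alpha>0:\ \hgt\alpha=sb-1,\ \alpha(\xi)>sa\}\\
  -\#\{\alpha>0:\ \hgt\alpha=sb,\ \alpha(\xi)>sa\}\Bigr)\, ,
\end{multline}
where $\xi$ is the position of $M$.

\section{Hessenberg varieties}

\subsection{Definition}

Grade $\g$ by the height, the Cartan subalgebra having height $0$. Let $\g_i$
be the sum of the components of height congruent to $i$ modulo $b$, and let
$\Phi_i$ be the corresponding set of roots. The centralizer $G_0$ of
$\exp(2\pi\sqrt{-1}\,\rho/b)$ is connected, because $G$ is simply connected.
Its Lie algebra is $\g_0$, and its Weyl group is
$$ W_0=\{u\in W:\ u\rho-\rho\in bQ\}\, .$$
Let $e\in\g_1$ be a sum of nonzero vectors, one in each simple root space. It
is a regular nilpotent element.

Given $\xi\in\Lambda\otimes\mathbb R$, put $z=c\rho-\xi$. Let
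$\h_\xi\subset\g_0$ be the sum of the eigenspaces of $\operatorname{ad}z$
with eigenvalue $\le0$, and $V_\xi\subset\g_1$ the sum of those with
eigenvalue $\le c$. In other words, for $s\in\Z$,
\begin{equation}\label{Walls}
 \begin{array}{c}
 \text{a root $\alpha$ of height $sb$ (resp. $sb+1$) occurs in $\h_\xi$
 (resp. $V_\xi$)}\\
 \text{if and only if }\ \alpha(\xi)\ge sa\, .
 \end{array}
\end{equation}
The parabolic subgroup $H_\xi\subset G_0$ with Lie algebra $\h_\xi$ preserves
$V_\xi$. Define
$$ X_\xi=\{\,gH_\xi\in G_0/H_\xi:\ g^{-1}e\in V_\xi\,\}\, .$$
This projective variety is the zero set of a section of a vector bundle. Its
expected dimension is
$$ d_\xi=\dim\g_0/\h_\xi-\dim\g_1/V_\xi\, .$$
It may be singular, reducible or disconnected.

Put $u\cdot\xi=c\rho-u(c\rho-\xi)$ for $u\in W_0$, so that
$\h_{u\cdot\xi}=u\h_\xi$ and $V_{u\cdot\xi}=uV_\xi$. We regard $G_0/H_\xi$ as
the variety of conjugates of $\h_\xi$. Then $X_\xi$ and $d_\xi$ depend only
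on the orbit $W_0\cdot\xi$.

The group $\C^*$ acts through $\rho$. It rescales $e$, and thus preserves
$X_\xi$. Since $\rho$ is regular, its fixed points in $G_0/H_\xi$ are the
points $p_{\xi'}=\h_{\xi'}$, $\xi'\in W_0\cdot\xi$, and these are distinct.
By (\ref{Walls}), \emph{$p_{\xi'}$ belongs to $X_\xi$ if and only if $\xi'$
is dominant}.

\begin{lemma}\label{lem:Fix}
Taking positions is a bijection from the block of $E_\l$ onto the set of
dominant points of $W_0\cdot\xi_\l$.
\end{lemma}
\proof For $u\in W_0$, put $w=w_\l u^{-1}$, $\eta=(w\rho-w_\l\rho)/b\in Q$ and
$\mu=\l-a\eta$. Then $w^{-1}(o-\mu)=u\cdot\xi_\l$. This point is dominant if
and only if $w=w_\mu$, and in that case (\ref{Block}) holds. Conversely,
every solution of (\ref{Block}) comes from $u=w_\mu^{-1}w_\l\in W_0$. Finally,
no root takes an integral value at $\xi_\l$. Hence $\h_{\xi_\l}$ is a Borel
subalgebra, and the points $u\cdot\xi_\l$ are distinct. \QED

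\subsection{Cells}

Let $N\subset G_0$ be the unipotent subgroup corresponding to the positive
roots of $\Phi_0$. The Schubert cell $Np_\xi$ is contracted to $p_\xi$ by
$\C^*$, so it meets $X_\xi$ only when $\xi$ is dominant. In that case put
$C_\xi=X_\xi\cap Np_\xi$. The next lemma follows the usual method for paving
such varieties \cite{DLP,GKM,Ty}.

\begin{lemma}\label{lem:Cell}
For dominant $\xi$, the intersection $C_\xi$ is smooth as a scheme. It is an
affine space, with a linear action of $\C^*$, of dimension $d_\xi+\nu(\xi)$.
\end{lemma}
\proof Let $U$ be the part of $\g_1$ of height $>1$. For $g\in N$, one has
$g^{-1}e-e\in U$, and $gp_\xi\in X_\xi$ if and only if this element vanishes
in $U/(U\cap V_\xi)$. The map $\operatorname{ad}e$ is surjective from height
$k$ to height $k+1$ for $k\ge0$. Hence these equations have independent
differentials at $p_\xi$. By contraction, $C_\xi$ is smooth everywhere, and
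is equivariantly isomorphic to its tangent space at $p_\xi$.

Its dimension is the number of positive roots in $\g_0/\h_\xi$, minus the
number of positive roots in $\g_1/V_\xi$. It remains to count the negative
roots $-\alpha$. By (\ref{Walls}), those in $\g_1/V_\xi$ are given by
$\hgt\alpha=sb-1$, $\alpha(\xi)>sa$, and those in $\g_0/\h_\xi$ by
$\hgt\alpha=sb$, $\alpha(\xi)>sa$. Comparing with (\ref{Nu}) gives the
result. \QED

\subsection{Equivariant cohomology}

For $X=X_\xi$, put
$\cH(X)=H^*_{\C^*}(X,\C)\otimes_{\C[\eps]}\cO$, where $\eps$ is identified
with the generator of the equivariant cohomology of a point. Power series in
classes of degree $2$ converge in this ring. The paving by the cells has the
following standard consequences.

The $\cO$-module $\cH(X)$ is free, and $\cH(X)/\eps\cH(X)=H^*(X,\C)$. A class
$\psi$ is determined by its restrictions $\psi_p$ to the fixed points. The
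open unions of cells filter $\cH(X)$, the quotients being generated by the
Thom classes of the cells. Hence
\begin{equation}\label{Triang}
 \begin{array}{c}
 \text{$\cH(X)$ has a basis whose matrix of restrictions is triangular,}\\
 \text{with diagonal entries $\eps^{\dim C}$, $C$ running over the cells.}
 \end{array}
\end{equation}

For an irreducible $\C^*$-stable closed subvariety $Z$, one has
\begin{equation}\label{Loc}
 \int_Z\psi=\eps^{-\dim Z}\sum_p m_p(Z)\,\psi_p\, .
\end{equation}
The rational number $m_p(Z)$ is the \emph{equivariant multiplicity} of $Z$ at
$p$ \cite[\S4]{Br}. It is zero if $p\notin Z$. It is nonzero if $p$ is a
smooth point of $Z$, or if $p\in Z$ and all the weights of the tangent space
of $Z$ at $p$ have the same sign. Integration over the closures of the cells
gives a basis of the dual of $\cH(X)$. Thus a family $(\psi_p)$ of Laurent
series belongs to $\cH(X)$ if and only if all the sums (\ref{Loc}) belong to
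$\cO$.

Suppose that $X=X_{\xi_\l}$, and let $\omega$ be a character of $T$. The
character $w_\l^{-1}\omega$ defines a line bundle on the flag variety
$G_0/H_{\xi_\l}$. Let $\kappa_\omega\in\cH(X)$ be its equivariant Chern
class. By the proof of Lemma \ref{lem:Fix}, its restriction to $p_{\xi_\mu}$
is $\eps\,\omega(w_\mu\rho)$, for every $E_\mu$ in the block. Therefore
\begin{equation}\label{Chern}
 \bar\mu^{\,\omega}=\gamma^\omega\exp(-\kappa_\omega)\big|_{p_{\xi_\mu}}\, ,
\end{equation}
where $\gamma\in T$ is the common value of the $\bar\mu$ at $\eps=0$.

\section{Generalized eigenspaces}

For dominant $\xi$, define
$$ \eu(\xi)=\prod_{\alpha\ \text{in}\ \g_0/\h_\xi}(\hgt\alpha)\,\eps\ \Big/
 \prod_{\alpha\ \text{in}\ \g_1/V_\xi}(\hgt\alpha-1)\,\eps\, .$$
Since $V_\xi$ contains the simple root spaces, this is a nonzero multiple of
$\eps^{d_\xi}$.

\begin{theorem}\label{th:Iso}
Let $\B$ be a block, symmetric or not. The variety $X=X_\xi$ is the same for
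all the positions $\xi$ of elements of $\B$, and its fixed points are in
bijection with $\B$. Let $\varphi$ be the linear map which sends
$\widetilde M$, for $M\in\B$ of position $\xi$, to the family equal to
$\eu(\xi)$ at $p_\xi$ and to $0$ at the other fixed points. Then
$$ \varphi:\ L_\B\longrightarrow\cH(X) $$
is an isomorphism. In particular, the generalized eigenspace of $\B$ is
isomorphic to $H^*(X,\C)$.
\end{theorem}

By (\ref{Chern}), in the non-symmetric case $Y^\omega$ becomes the
multiplication by $\gamma^\omega\exp(-\kappa_\omega)$.

\subsection{Proof for non-symmetric blocks}

The assertion about fixed points is Lemma \ref{lem:Fix}. Let $\mathcal M$ be
the sum, over all blocks, of the modules $\varphi^{-1}(\cH(X))$. We first
show that it is stable under each $T_i$.

Fix $i$, and let $\alpha$ be the linear part of $\alpha_i$. For
$\l\in\Lambda$, put
$$ \beta=w_\l^{-1}\alpha\, ,\qquad \xi=\xi_\l\, ,\qquad
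 \xi'=w_\l^{-1}(s_io-\l)\, ,\qquad\text{so that}\quad
 r_\l=q^{\alpha_i(\l)}t^{-\hgt\beta}\, .$$
The points $\xi,\xi'$ lie in adjacent alcoves, and
$\beta(\xi)>-\alpha_i(\l)>\beta(\xi')$. If $s_i\l=\l$, the common wall is a
wall of the dominant chamber, so that $\beta$ is simple and $r_\l=t^{-1}$.
If $s_i\l\ne\l$, then $\xi'$ is dominant, and
\begin{equation}\label{Move}
 \xi_{s_i\l}=\xi'\, ,\qquad w_{s_i\l}=s_\alpha w_\l\, .
\end{equation}

Now let $E_\l$ run over a block $\B$, with variety $X$. The points $\xi'$
belong to one orbit of $W_0$, and define one variety $X'$, possibly empty.
The $E_{s_i\l}$ with $s_i\l\ne\l$ belong to one block, whose variety is $X'$.
By (\ref{Chern}), the $r_\l$ are the restrictions of the class
$r=r_0\exp(-\kappa)$, where $r_0\in\C^*$ and $\kappa=\kappa_\alpha$ restricts
to $\eps\hgt\beta$.

Let $f$ be in the span of $\B$, with $\psi=\varphi(f)\in\cH(X)$. If
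$r_0\ne1$, then $1-r$ is invertible in $\cH(X)$, so that the first term of
(\ref{Hecke}) contributes an element of $\mathcal M$. Let $\psi'$ be the
image under $\varphi$ of the contribution of the second term. We compare
$\xi$ and $\xi'$ by means of (\ref{Walls}). There are four cases, which are
distinct because $t_0^2\ne1$. In the first three, $\h_{\xi'}=\h_\xi$.

\medskip\noindent{\it Case $r_0\ne1,t_0,t_0^{-1}$.}
Here $V_{\xi'}=V_\xi$, $X'=X$, and $\psi'=\frac{1-tr}{1-r}\psi\in\cH(X')$.

\medskip\noindent{\it Case $r_0=t_0^{-1}$.}
Here $V_{\xi'}$ is obtained from $V_\xi$ by removing the root $\beta$. Thus
$X'\subset X$, and $\eu(\xi')=\eu(\xi)/(\hgt\beta-1)\eps$ whenever $\xi'$ is
dominant. Therefore $\psi'$ is the restriction to $X'$ of the class
$$ \frac{1-\exp(\eps-\kappa)}{\kappa-\eps}\cdot\frac{\psi}{1-r}\, ,$$
the first factor being a power series in $\kappa-\eps$.

\medskip\noindent{\it Case $r_0=t_0$.}
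Here $V_{\xi'}$ is obtained from $V_\xi$ by adding the root $-\beta$. Thus $X$
is the zero set in $X'$ of an invariant section of a line bundle, whose Chern
class on $X$ is $-\kappa-\eps$. Pulling back the Thom class by this section
gives a class in $H^2_{\C^*}(X',X'\setminus X)$. The product with it is a map
$\cH(X)\to\cH(X')$. On restrictions to fixed points, this map multiplies by
$-\kappa-\eps$ and extends by zero. Since
$\eu(\xi')=(-\hgt\beta-1)\eps\,\eu(\xi)$, it sends $\frac{1-tr}{1-r}\psi$ to
$\psi'$.

\medskip\noindent{\it Case $r_0=1$.}
Here $E_{s_i\l}\in\B$ and $\xi'=s_\beta\cdot\xi$. The Borel subalgebras
$\h_\xi,\h_{\xi'}$ are adjacent, and $V_{\xi'}=V_\xi$. Hence $V_\xi$ is stable
under the minimal parabolic subalgebra which contains both. So there is a
$\mathbb P^1$-bundle $\pi:X\to\pi(X)$, in which $p_\xi$ and $p_{\xi'}$ lie in
the same fibre. One has $\eu(\xi')=-\eu(\xi)$ and $r_{s_i\l}=r_\l^{-1}$, and
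(\ref{Hecke}) gives
$$ \varphi(T_if)_{p_\xi}=-\psi_{p_\xi}
  +\frac{t-r_\l}{1-r_\l}\,\bigl(\psi_{p_\xi}-\psi_{p_{\xi'}}\bigr)\, .$$
The quotients $(\psi_{p_\xi}-\psi_{p_{\xi'}})/(\eps\hgt\beta)$ are the
restrictions of the class $-\pi^*\pi_*\psi$, and $\kappa/(1-r)$ is a power
series in $\kappa$. Hence $\varphi(T_if)\in\cH(X)$.

\medskip
Thus $\mathcal M$ is stable under the $T_i$. If $\l$ is zero or dominant
minuscule, then $\xi_\l$ lies in the fundamental alcove. In that case
$\nu(\xi_\l)=0$, and $\h_{\xi_\l}$ is the negative Borel subalgebra, so that
$C_{\xi_\l}$ is open in $X$. Its Thom class, extended by zero, is equal to
$\varphi(E_\l)$ up to a unit of $\cO$, by Lemma \ref{lem:Cell}. Therefore
$x^\l\in\mathcal M$. These $\l$ represent all classes modulo $Q$, so
$\mathcal M$ contains all monomials. This proves
$\varphi(L_\B)\subset\cH(X)$ for every block.

Finally, for $E_\l\in\B$, the projection of $x^\l$ onto the span of $\B$
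belongs to $L_\B$. It is equal to $E_\l$ plus a combination of lower elements
of $\B$. The images of these projections have a triangular matrix of
restrictions, with diagonal entries $\eu(\xi_\l)\ev E_\l$. By Lemma
\ref{lem:Cell}, these entries have order $\dim C_{\xi_\l}$. Comparing
determinants with (\ref{Triang}), one sees that these images form a basis of
$\cH(X)$. \QED

\subsection{Proof for symmetric blocks}

Put $y_\l=\l+c\,w_\l\rho$. This vector is constant on non-symmetric blocks.
For $i\ge1$, the equality $s_i\l=\l$ implies $\alpha_i(y_\l)=c>0$. Hence, if
$\alpha_i(y_\l)\le0$, then (\ref{Move}) applies and gives
$y_{s_i\l}=s_iy_\l$ and $\overline{s_i\l}=s_i\bar\l$. In particular, every
orbit of $W$ contains some $\l$ with $y_\l$ dominant.

Let $\B^+$ be a symmetric block. Choose $P_\l\in\B^+$ with $y=y_\l$ dominant,
and let $\B$ be the block of $E_\l$. We claim that
$\B^+=\{P_\mu:E_\mu\in\B\}$. Indeed, let $P_\mu\in\B^+$, with $y_\mu$
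dominant. There is $v\in W$ such that $v\bar\mu=\bar\l$ at $\eps=0$. As in
(\ref{Block}), this implies $vy_\mu=y$. So $y_\mu=y$, and $v$ is a product of
simple reflections fixing $y$. Therefore $\overline{v\mu}=v\bar\mu$ and
$E_{v\mu}\in\B$, which proves the claim.

Let $E_\mu\in\B$. The point $\mu^*$ is a vertex of the alcove of $\xi_\mu$,
so that $\h_{\xi_\mu}\subset\h_{\mu^*}$ and $V_{\xi_\mu}\subset V_{\mu^*}$.
Since
$$ c\rho-\mu^*=w_\mu^{-1}y\, ,\qquad c\rho-\xi_\mu=w_\mu^{-1}(y-o)\, ,$$
the roots of $\h_{\mu^*}/\h_{\xi_\mu}$ (resp. $V_{\mu^*}/V_{\xi_\mu}$) are
the $-w_\mu^{-1}\alpha$ with $\alpha>0$ and $\gamma^\alpha=1$ (resp.
$\gamma^\alpha=t_0$). But $\gamma^\alpha=t_0$ implies $\alpha(y)=-c$, which is
impossible for $\alpha>0$. Hence $V_{\mu^*}=V_{\xi_\mu}$, and
$$ \pi:\ X=X_{\xi_\l}\longrightarrow X^+=X_{\l^*} $$
is a bundle of flag varieties. It sends $p_{\xi_\mu}$ to $p_{\mu^*}$, so the
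fixed points of $X^+$ are in bijection with $\B^+$. The Euler class of the
tangent bundle to the fibres is
$\prod_{\alpha>0,\,\gamma^\alpha=1}(-\kappa_\alpha)$, and its restrictions are
the quotients $\eu(\xi_\mu)/\eu(\mu^*)$.

The two equalities (\ref{Sym}) now read
\begin{equation}\label{PushPull}
 \varphi\Bigl(\sum_{w\in W}T_wf\Bigr)=W(t)\,\pi_*\varphi(f)\, ,\qquad
 \varphi(g_\B)=\upsilon\cdot\pi^*\varphi(g)\, .
\end{equation}
Here $f\in L_\B$, $g\in L_{\B^+}$, the polynomial $g_\B\in L_\B$ is the
projection of $g$, and
$$ \upsilon=\frac1{W(t)}\ \prod_{\alpha>0,\,\gamma^\alpha=1}(-\kappa_\alpha)\
 \prod_{\alpha>0}\frac{t-\gamma^\alpha\exp(-\kappa_\alpha)}
                      {1-\gamma^\alpha\exp(-\kappa_\alpha)} $$
is an invertible power series. Note that $W(t)$ is a unit of $\cO$.

Choose $\psi\in\cH(X)$ with $\pi_*\psi=1$. Then $\pi_*$ is surjective, and
the first equality gives $\varphi(L_{\B^+})\supset\cH(X^+)$. The second gives
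$\varphi(g)=\pi_*\bigl(\psi\,\upsilon^{-1}\varphi(g_\B)\bigr)\in\cH(X^+)$.
\QED

\section{Jordan blocks}

A projective variety paved by affine spaces has a cell of dimension $0$.
Lemma \ref{lem:Cell} therefore shows that the cell $C_M$ of $M\in\B$, and the
variety $X$ of $\B$, have dimensions
\begin{equation}\label{Dim}
 \dim C_M=\nu(M)-\min_\B\nu\, ,\qquad \dim X=\max_\B\nu-\min_\B\nu\, .
\end{equation}

\begin{theorem}\label{th:Jordan}
Let $\B$ be a block, symmetric or not, and let $D=\max_\B\nu-\min_\B\nu$.

(i) The largest size of a Jordan block of an element of $\cA$, on the
generalized eigenspace of $\B$, is $D+1$. In particular, $\cA$ is
diagonalizable on this space if and only if $\nu$ is constant on $\B$.

(ii) Suppose that $b$ divides no degree of $W$, or that $b=1$ and $\B$ is
non-symmetric. Let $n_k$ be the number of $M\in\B$ with
$\nu(M)=\min_\B\nu+k$. Then some element of $\cA$ has Jordan form consisting
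of $n_k-n_{k-1}$ blocks of size $D+1-2k$, for $0\le k\le D/2$.
\end{theorem}
\proof (i) By Theorem \ref{th:Iso} and (\ref{Chern}), each element of $\cA$
acts on $H^*(X,\C)$ as a scalar plus an operator which raises the degree. For
a symmetric block, this follows from (\ref{PushPull}) and the injectivity of
$\pi^*$. The cohomology lies in degrees $0,2,\dots,2D$, whence the upper
bound.

It suffices now to find an element of $\cA$ which acts as the product with an
ample class $\kappa$. Indeed, $\kappa^D$ has a positive integral over any
component of dimension $D$, and thus is not zero.

For a non-symmetric block, choose $\omega$ such that $\kappa_\omega$ is ample,
and truncate the expansion of $-\log(Y^\omega/\gamma^\omega)$ at $\gamma$.
For a symmetric block, use the notation of section 3.2, and choose $\omega$
such that $\kappa_\omega$ comes from an ample class of $G_0/H_{\l^*}$. By the
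computation giving (\ref{Block}), the stabilizer of $\gamma$ in $W$ is the
conjugate by $w_\l$ of the Weyl group of $H_{\l^*}$, so it fixes $\omega$.
Interpolating on the orbit $W\gamma$ and averaging over $W$, one obtains an
invariant polynomial which agrees with $-\log(Y^\omega/\gamma^\omega)$ at
$\gamma$ to any prescribed order. This is the required operator.

(ii) By (\ref{Dim}), $n_k=\dim H^{2k}(X,\C)$, and the statement is the hard
Lefschetz property. If $b$ divides no degree, $X$ is smooth of pure dimension
by Lemma \ref{lem:Slice} below, and the property holds for $\kappa$. If $b=1$,
then $X$ is a regular nilpotent Hessenberg variety in the flag variety of
$G$. Abe, Horiguchi, Masuda, Murai and Sato \cite{AHMMS} prove that its
cohomology is generated by the classes $\kappa_\omega$, and that it has the
hard Lefschetz property for some class of degree $2$. The product with this
class therefore comes from $\cA$. \QED

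For example, take type $A_2$ and $qt_0=1$. The six $E_\l$ with $\l\in W\rho$
form a block, on which $\nu$ takes the values $0,-1,-1,-2,-2,-3$. The variety
$X$ is the variety of flags in $\C^3$, and the Jordan blocks have sizes $4$
and $2$.

For $qt_0^2=1$, in three variables, $P_{111}$ and
$$ P_{210}=m_{21}+\frac{(1-t)(2+q+t+2qt)}{1-qt^2}\,m_{111} $$
form a symmetric block, with $\nu=0$ and $\nu=-1$. Here $X=\mathbb P^1$, and
there is one Jordan block of size $2$, as found in \cite{KMSV}.

For the same parameters, the $q$-discriminant corresponds to the position
$\xi=2\rho$. In every type, $V_{2\rho}$ is the part of $\g_1$ of positive
height. Since $e$ lies in only one Borel subalgebra, $X$ is then a point.

\section{Poles}

Let $\pol(M)$ be the order of the pole of $M$ at $t=t_0$, that is, the least
integer $k$ such that $\eps^kM$ has coefficients in $\cO$.

\subsection{General formula}

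\begin{theorem}\label{th:Pole}
Let $M$ belong to a block $\B$ with variety $X$, and let $p$ be its fixed
point. Then
$$ \pol(M)=\max\{\dim Z:\ m_p(Z)\ne0\}-\dim C_M\, ,$$
where $Z$ runs over the closures of the cells, or equivalently over all
irreducible $\C^*$-stable closed subvarieties of $X$. Consequently
\begin{equation}\label{Bounds}
 -\nu(M)\ \le\ \pol(M)\ \le\ \dim_pX-\dim C_M\ \le\ \max_\B\nu-\nu(M)\, .
\end{equation}
If $\nu(M)=\min_\B\nu$, then $\pol(M)=\dim_pX$.
\end{theorem}
\proof The family $\varphi(M)$ is supported at $p$, where it has order
$\dim C_M$. For $\varphi(\eps^kM)$, the sum (\ref{Loc}) is therefore equal to
$m_p(Z)\,\eps^{k+\dim C_M-\dim Z}$, up to a unit. By Theorem \ref{th:Iso},
$\eps^kM\in L_\B$ if and only if all these sums belong to $\cO$. This gives
the formula.

The first inequality is obtained by evaluating $M$, the second holds because
$m_p(Z)=0$ for $p\notin Z$, and the third follows from (\ref{Dim}). If
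$\nu(M)$ is minimal, then $C_M$ is a reduced point. All the weights of the
tangent space of $X$ at $p$ are then negative, so that $m_p(Z)\ne0$ for every
$Z$ containing $p$. \QED

\begin{corollary}
Let $m_1,\dots,m_n$ be the exponents of $W$, and
$R=\sum_i\lfloor m_i/b\rfloor$. The largest order of a pole of a polynomial
$E_\l$ at $t=t_0$ is $R$. The largest Jordan block of the specialized algebra
of Cherednik operators has size $R+1$.
\end{corollary}
\proof The number of roots of height $k>0$ is the number of exponents
$\ge k$ \cite{Ko1}. Hence $R$ is the dimension of the flag variety of $G_0$,
and this gives both upper bounds. Every dominant alcove contains some
$\xi_\l$. Take an alcove whose closure contains $c\rho$. Then
$V_{\xi_\l}=\g_1$, and $X$ is the whole flag variety. Apply Theorem
\ref{th:Jordan} to this block, and Theorem \ref{th:Pole} to its cell of
dimension $0$. \QED

\subsection{Complete intersections}

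Let $m$ be the number of degrees $m_i+1$ which are divisible by $b$. Complete
$e$ and $2\rho$ to an $\mathfrak{sl}_2$-triple $(e,2\rho,f)$, and put
$S=e+(\g_1\cap\ker\operatorname{ad}f)$. According to Kostant \cite{Ko1,Ko2},
$\ker\operatorname{ad}f$ is a complement of $[\g,e]$ with a basis of heights
$-m_1,\dots,-m_n$, and $e$ is the only nilpotent element of
$e+\ker\operatorname{ad}f$. In particular, $\dim S=m$. Define
$$ \widehat X_\xi=\{(gH_\xi,v)\in G_0/H_\xi\times S:\ g^{-1}v\in V_\xi\}\, .$$
It contains $X_\xi$ as the locus $v=e$. Let $s\in\C^*$ act on $S$ by
$s^{-1}\operatorname{Ad}\rho(s)$. The weights of this action are negative, so
that $\widehat X_\xi$ and $X_\xi$ have the same fixed points.

\begin{lemma}\label{lem:Slice}
The map $G_0\times S\to\g_1$, $(g,v)\mapsto g^{-1}v$, is smooth. For dominant
$\xi$, the variety $\widehat X_\xi$ is smooth of pure dimension $d_\xi+m$. If
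$m=0$, it is equal to $X_\xi$.
\end{lemma}
\proof The differential is surjective at $(1,e)$, hence everywhere by the
actions of $G_0$ and $\C^*$. The variety $\widehat X_\xi$ is the quotient of
the inverse image of $V_\xi$ by the free action of $H_\xi$. \QED

Together with Lemma \ref{lem:Cell}, this gives $\nu\le m$. Thus the two
extreme terms of (\ref{Bounds}) differ by at most $m$.

\begin{proposition}\label{prop:CI}
Let $\xi$ be the position of an element of a block $\B$. Suppose that the set
of nilpotent elements of $V_\xi$ has codimension $k$ in $V_\xi$, and is the
zero set of $k$ homogeneous $G$-invariant polynomials of positive degree.
Then
\begin{equation}\label{Closed}
 \pol(M)=\max_\B\nu-\nu(M)\qquad\text{for all }M\in\B\, .
\end{equation}
\end{proposition}
\proof Evaluated at $v$, these polynomials give $k$ functions of nonzero
weight on $\widehat X_\xi$. Their zero set is the locus where $v$ is
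nilpotent, that is, $X=X_\xi$. By Lemma \ref{lem:Slice}, it has pure
codimension $k$. The cycle of their zero scheme is thus a combination of
components of $X$, all of dimension $\dim X$. Its equivariant multiplicity at
a fixed point $p$ is, up to sign, the product of the $k$ weights divided by
the product of the tangent weights of $\widehat X_\xi$ at $p$. This is not
zero. Hence $m_p(Z)\ne0$ for some component $Z$, and Theorem \ref{th:Pole}
applies. \QED

\begin{theorem}\label{th:Closed}
Formula (\ref{Closed}) holds for all blocks, symmetric or not, in each of the
following cases:

(i) $b$ divides at most one degree of $W$;

(ii) $b=1$;

(iii) $\Phi$ is of type $B$, $C$ or $D$, and $b$ is odd.
\end{theorem}
\proof We check the hypothesis of Proposition \ref{prop:CI}. Write
$V=V_\xi$ and $z=c\rho-\xi$.

(i) A homogeneous invariant whose degree is not divisible by $b$ vanishes on
$\g_1$. So at most one fundamental invariant is nonzero on $V$, and one can
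take $k=0$ or $k=1$.

For the other cases, recall that a closed cone which meets a linear subspace
of dimension $k$ only at $0$ has codimension at least $k$.

(ii) Take the $n$ fundamental invariants. The space $V$ contains the Cartan
subalgebra, which has no nonzero nilpotent element.

(iii) Choose a basis of weight vectors of the standard representation, of
weights $\omega_i$, such that the bilinear form pairs each index $i$ with a
single index $i^*$. Order the indices totally, in a way compatible with the
values $\omega_i(z)$ and reversed by $i\mapsto i^*$. Call \emph{colour} of $i$
the class of $\omega_i(\rho)$ modulo $b$. Write $j\to i$ when the colour of
$i$ is that of $j$ plus $1$, and $\omega_i(z)\le\omega_j(z)+c$. The entry
$(i,j)$ of an element of $V$ is zero unless $j\to i$. Call \emph{circuit} a
cycle of $b$ arrows. It has one index of each colour, and we compare circuits
colour by colour.

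Suppose that a set of $d$ indices can be permuted along arrows. Then it has
$d/b$ indices of each colour. Moreover, the $s$-th largest indices of the
different colours form a circuit. Indeed, among the predecessors of the $s$
largest indices of one colour, one is at most the $s$-th largest index of the
preceding colour.

Let $l$ be the maximal number of disjoint circuits, and
$k=\lfloor l/2\rfloor$. If the coefficient of degree $d>0$ of the
characteristic polynomial is not zero on $V$, then by what precedes $b$
divides $d$ and $d\le lb$. Moreover $d$ is even, because $\g$ is orthogonal
or symplectic. Since $b$ is odd, the $k$ coefficients of degrees
$2b,4b,\dots,2kb$ define the nilpotent elements of $V$.

By the same sorting, there are circuits $\Gamma_1>\dots>\Gamma_l$. The image
of a circuit under $i\mapsto i^*$ is a circuit, and so is the maximum, colour
by colour, of two circuits. Put
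$\Delta_s=\max(\Gamma_s,\Gamma^*_{l+1-s})$. These circuits decrease strictly
with $s$, and
$\Delta_s^*=\min(\Gamma_s^*,\Gamma_{l+1-s})\le\Delta_{l+1-s}$. Hence
$$ \Delta_1>\dots>\Delta_k>\Delta_k^*>\dots>\Delta_1^*\, ,$$
and these $2k$ circuits are disjoint. The cyclic shift along $\Delta_s$,
minus its adjoint, is an element of $V$. These $k$ elements are invertible on
independent coordinate subspaces, and zero elsewhere. They span a subspace
of dimension $k$ with no nonzero nilpotent element. \QED

In type $E_8$, for instance, poles occur for $b=1,\dots,29$. Theorem
\ref{th:Closed} covers all these values except $2,3,4,5,6,8,10,12$.

\section{Remark about the other resonances}

Formula (\ref{Closed}) is not true in general. Take type $D_4$,
$(a,b)=(1,2)$, and $o=\delta\rho$ with $\delta>0$ small. The position of
$E_\rho$ is $\xi=(1-\delta)\rho$. The flag variety of $G_0$ is
$(\mathbb P^1)^4$, and the roots of $V_\xi$ are the positive roots of odd
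height together with the $-\alpha_i$, $1\le i\le4$.

The elements of $W$ which send each simple root to a positive root or to the
opposite of a simple root are the longest elements of the standard parabolic
subgroups. Five of them belong to $W_0$: the identity, the longest element of
$W$, and the reflections in the three roots $\beta_1,\beta_2,\beta_3$ of
height $2$. The variety $X$ is the disjoint union of a point and of three
lines through $p_\xi$. Theorem \ref{th:Pole} gives
$$\begin{array}{c|ccc}
 M & E_\rho & E_{\rho-\beta_j^\vee}\ (j=1,2,3) & E_0\\ \hline
 \nu(M) & 0 & 1 & 0\\
 \pol(M) & 1 & 0 & 0
\end{array}$$
Thus $E_\rho$ and $E_0=1$ belong to the same block and have the same value of
$\nu$, but only the first has a pole. The evaluations always determine the
size of the largest Jordan block, but the block and the value of $\nu$ do not
always determine the pole.

In this example, as in all the cases of Theorem \ref{th:Closed}, one has
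$\pol(M)=\dim_pX-\dim C_M$. We do not know whether this equality always
holds. By Theorem \ref{th:Pole}, it amounts to the non-vanishing of $m_p(Z)$
for some component $Z$ of largest dimension through $p$.

\begin{thebibliography}{99}

\bibitem{AHMMS} T. Abe, T. Horiguchi, M. Masuda, S. Murai, T. Sato.
\emph{Hessenberg varieties and hyperplane arrangements},
J. Reine Angew. Math. {\bf 764} (2020).

\bibitem{BL} A. Boussicault, J.-G. Luque.
\emph{Staircase Macdonald polynomials and the $q$-discriminant},
arXiv:0801.2443.

\bibitem{Br} M. Brion.
\emph{Equivariant Chow groups for torus actions},
Transform. Groups {\bf 2} (1997).

\bibitem{CGL} C. Carr\'e, U. Goncalves, J.-G. Luque.
\emph{Hunting the poles in the staircases}, arXiv:2601.12881.

\bibitem{Ch1} I. Cherednik.
\emph{Nonsymmetric Macdonald polynomials},
Int. Math. Res. Not. (1995).

\bibitem{Ch2} I. Cherednik.
\emph{Non-semisimple Macdonald polynomials}, arXiv:0709.1742.

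\bibitem{DLP} C. De Concini, G. Lusztig, C. Procesi.
\emph{Homology of the zero-set of a nilpotent vector field on a flag
manifold}, J. Amer. Math. Soc. {\bf 1} (1988).

\bibitem{Du} C. F. Dunkl.
\emph{Hook-lengths and pairs of compositions}, arXiv:math/0410466.

\bibitem{FJMM} B. Feigin, M. Jimbo, T. Miwa, E. Mukhin.
\emph{Symmetric polynomials vanishing on the shifted diagonals and Macdonald
polynomials}, arXiv:math/0209042.

\bibitem{GKM} M. Goresky, R. Kottwitz, R. MacPherson.
\emph{Purity of equivalued affine Springer fibers},
Represent. Theory {\bf 10} (2006).

\bibitem{Ka} M. Kasatani.
\emph{Subrepresentations in the polynomial representation of the double
affine Hecke algebra of type $GL_n$ at $t^{k+1}q^{r-1}=1$},
arXiv:math/0501272.

\bibitem{KMSV} M. Kasatani, T. Miwa, A. N. Sergeev, A. P. Veselov.
\emph{Coincident root loci and Jack and Macdonald polynomials for special
values of the parameters}, arXiv:math/0404079.

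\bibitem{KL} D. Kazhdan, G. Lusztig.
\emph{Proof of the Deligne--Langlands conjecture for Hecke algebras},
Invent. Math. {\bf 87} (1987).

\bibitem{Ko1} B. Kostant.
\emph{The principal three-dimensional subgroup and the Betti numbers of a
complex simple Lie group}, Amer. J. Math. {\bf 81} (1959).

\bibitem{Ko2} B. Kostant.
\emph{Lie group representations on polynomial rings},
Amer. J. Math. {\bf 85} (1963).

\bibitem{La} A. Lascoux.
\emph{Hankel Pfaffians, discriminants and Kazhdan--Lusztig bases},
arXiv preprint (2011).

\bibitem{Ma} I. G. Macdonald.
\emph{Affine Hecke algebras and orthogonal polynomials},
Cambridge University Press (2003).

\bibitem{OY} A. Oblomkov, Z. Yun.
\emph{Geometric representations of graded and rational Cherednik algebras},
Adv. Math. {\bf 292} (2016).

\bibitem{St} J. V. Stokman.
\emph{Macdonald--Koornwinder polynomials}, arXiv:1111.6112.

\bibitem{Ty} J. Tymoczko.
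\emph{Paving Hessenberg varieties by affines},
Selecta Math. {\bf 13} (2007).

\bibitem{VV} M. Varagnolo, E. Vasserot.
\emph{Finite-dimensional representations of DAHA and affine Springer fibers:
the spherical case}, Duke Math. J. {\bf 147} (2009).

\bibitem{Va} E. Vasserot.
\emph{Induced and simple modules of double affine Hecke algebras},
Duke Math. J. {\bf 126} (2005).

\end{thebibliography}

\end{document}
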